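\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ve}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\mH}{\mathcal H}
\newcommand{\mF}{\mathcal F}

\begin{document}

\title{Convergence rate in the Euler hydrodynamic limit: One-dimensional attractive particle systems with unknown invariant measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
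We study the error made when an attractive conservative particle system on $\Z$ is replaced by its macroscopic equation. The microscopic model has finite range and spatially periodic rates. It covers $K$-exclusion, misanthrope and multi-lane exclusion processes, and nothing is assumed about its invariant measures. For every initial configuration we prove that the integrated particle density stays within $C\ve^{1/4}|\log\ve|^{3/4}$ of the integrated entropy solution of a scalar conservation law, where $\ve$ is the lattice spacing. The estimate fails only with stretched exponentially small probability, remains valid after shocks form, and requires no convexity of the flux. The main obstacles are the absence of known equilibria and the failure of the comparison principle for height functions when particles jump over each other. A weighted $L^1$-contraction estimate restores the comparison principle up to a logarithmic error, and the rate is then obtained by a doubling of variables.
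\end{abstract}

{\small\noindent{\it Keywords:} hydrodynamic limit, attractive particle systems, $K$-exclusion process, scalar conservation laws, $L^1$-contraction, variable-doubling, error estimates}

{\small\noindent{\it MSC codes:} 60K35, 82C22, 35L65, 35F21}

\section{Introduction}
Driven lattice gases are among the simplest models for traffic flow, interface growth and transport through narrow channels. When space and time are rescaled by the same factor, their particle density is expected to solve a conservation law
\begin{equation}\label{scl}
\partial_t u+\partial_x G(u)=0,
\end{equation}
where $G(\rho)$ is the equilibrium current at density $\rho$, see e.g.~\cite{KL}. For attractive systems with product invariant measures, convergence to the entropy solution of \eqref{scl} was established in \cite{Rost,AV,Rez91}. Product measures exist, however, only if the jump rates satisfy special algebraic relations \cite{Coc}. They are already lost when the asymmetric exclusion process is modified to allow $K\ge2$ particles per site, and they are typically lost when the rates vary in space.

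There are several hydrodynamic limits for systems with unknown invariant measures. The totally asymmetric nearest-neighbour $K$-exclusion process was treated in \cite{Sep} through a microscopic Hopf--Lax formula, and nearest-neighbour $K$-exclusion in \cite{Rez01} through an abstract characterisation of the limit semigroup. The general one-dimensional theory is due to Bahadoran, Guiol, Ravishankar and Saada, who proved convergence in probability \cite{BGRS06} and almost sure convergence \cite{BGRS10}, see also the survey \cite{BGRS17}. These results are qualitative. In \cite{BGRS06,BGRS10} the flux is defined through the ergodic equilibria, which are known to exist only for an unspecified closed set of densities, and the proofs use ergodic theorems for which no rate is available. They do not say how large the system must be for \eqref{scl} to be accurate.

The aim of the present work is to answer this question for finite-range systems on $\Z$. We show that, from any initial configuration, the height function of the particle system differs from the viscosity solution of the integrated form of \eqref{scl} by at most $C(T\log T)^{3/4}$ on space and time scales of order $T$, see Theorem~\ref{thm:main}. With $\ve=1/T$ this is the rate $\ve^{1/4}|\log\ve|^{3/4}$. To our knowledge it is the first convergence rate for this class of systems. The argument does not use the qualitative limit or any information on invariant measures. It also applies to periodic rates and to several lanes.

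Earlier quantitative results rely on additional structure. Sharp fluctuation estimates are known for exactly solvable models \cite{Joh}. The relative entropy method \cite{Yau} needs explicit equilibria and a smooth macroscopic solution. For models with a passage time representation, such as the one in \cite{Sep}, rates can be obtained by the concentration and subadditivity methods of \cite{Kes,Ale}, but such a representation forces the flux to be convex or concave.

Our approach is to restart the process at intermediate times and compare it with solutions whose initial heights are affine. For this we need a comparison principle for height functions, which is false for jumps beyond nearest neighbours. The substitute used in \cite{BGRS06,BGRS10} is the macroscopic stability property of Bramson and Mountford \cite{BM}, see also \cite{MRS}, in a form that allows an error proportional to the size of the system. We require a much smaller error, because the property is applied at every step of a martingale decomposition. We keep the observation of \cite{BM} that discrepancies of opposite sign have a chance to cancel whenever they can cross. We implement it as an $L^1$-contraction estimate with a weight that depends on the solutions, which gives a logarithmic error. The flux is then constructed from martingale concentration and approximate additivity, an idea that goes back to \cite{Kes,Ale} and was used in non-convex settings in \cite{GZ,DSZ}. The final step is the variable-doubling method \cite{Kru}, in the form developed in \cite{CL84} for monotone approximations of Hamilton--Jacobi equations.

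We describe the particle system in section~\ref{sec:model}. Section~\ref{sec:stability} contains the contraction, comparison and concentration estimates. In section~\ref{sec:macro} we construct the flux and prove the error estimate. The Appendix verifies our assumptions for the standard models.

\section{Formulation of particle model}\label{sec:model}
Fix integers $K\ge1$, $r\ge2$ and $W\ge1$, representing the capacity of a site, the range of the dynamics and the spatial period. A configuration is an element $\eta\in\{0,\dots,K\}^{\Z}$. The dynamics is specified by a finite family of maps $\Phi:\{0,\dots,K\}^r\to\{0,\dots,K\}^r$ that conserve the number of particles,
\begin{equation}\label{conserve}
\sum_{i=1}^r\Phi(a)_i=\sum_{i=1}^r a_i\qquad\text{for all }a\in\{0,\dots,K\}^r,
\end{equation}
together with rates $\lambda_\Phi>0$. We write $\lambda=\sum_\Phi\lambda_\Phi$. For $z\in W\Z$, the \emph{update} $\Phi_z$ applies $\Phi$ to the occupation numbers in the \emph{window} $\{z+1,\dots,z+r\}$ and leaves all other sites unchanged. The process $\eta_t$ has generator
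\begin{equation}\label{generator}
\mathcal Lf(\eta)=\sum_{z\in W\Z}\sum_\Phi\lambda_\Phi\big[f(\Phi_z\eta)-f(\eta)\big].
\end{equation}
We use the usual graphical construction. Each pair $(z,\Phi)$ has an independent Poisson clock of rate $\lambda_\Phi$, and $\Phi_z$ is applied whenever this clock rings. The same clocks are used for all initial configurations, and $\mF_t$ denotes the filtration they generate.

A height function for $\eta$ is a function $h:\Z\to\Z$ with $h(x)-h(x-1)=\eta(x)$. The set of all height functions is denoted by $\mH$. The update $\Phi_z$ acts on $\mH$ by changing the increments in its window and keeping $h(z)$ fixed. By \eqref{conserve}, it changes $h(x)$ only for $z<x<z+r$. Thus $h_0(x)-h_t(x)$ is the net number of particles that have crossed the bond $(x,x+1)$ up to time $t$.

Let $N_x(s,t)$ be the number of updates $\Phi_z$ with $z<x<z+r$ during $(s,t]$. It is a Poisson variable with mean at most $r\lambda(t-s)$, and
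\begin{equation}\label{increments}
|h_t(x)-h_s(x)|\le Kr\,N_x(s,t),\qquad \E\, e^{N_x(s,t)}\le e^{2r\lambda(t-s)}.
\end{equation}
The mean height at time $t$ is denoted by
$$
S_th(x)=\E\big[h_t(x)\,\big|\,h_0=h\big]\qquad\text{for }h\in\mH,\ x\in\Z .
$$

\section{Stability and concentration results}\label{sec:stability}
Two configurations $\eta,\eta'$ are called \emph{ordered} on a set of sites if $\eta\le\eta'$ on the whole set or $\eta\ge\eta'$ on the whole set.

\begin{assumption}\label{assumption}\
\begin{itemize}
\item[(A1)] Each map $\Phi$ is monotone: if $a\le b$ componentwise, then $\Phi(a)\le\Phi(b)$.
\item[(A2)] There are integers $m,\ell\ge1$ with the following property. If $\eta,\eta'$ are not ordered on $\{1,\dots,r\}$, then some sequence of at most $m$ updates with windows in $[-\ell,\ell]$, applied to both configurations, strictly decreases $\sum_{|x|\le\ell}|\eta(x)-\eta'(x)|$.
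\end{itemize}
\end{assumption}

\begin{remark}
Condition (A1) is attractiveness. Condition (A2) is an irreducibility property. It excludes, for example, systems made of two sublattices that never exchange particles. For misanthrope processes it follows from the irreducibility condition on the jump kernel used in \cite{BGRS06}, see the Appendix. From now on Assumption~\ref{assumption} is in force, and all constants depend only on $K$, $r$, $W$, the maps $\Phi$ and their rates, unless indicated otherwise.
\end{remark}

We start with two classical facts, the first of which is the argument of \cite{CT}.

\begin{lemma}\label{lem:contraction}
For each map $\Phi$ and all $a,b\in\{0,\dots,K\}^r$ we have
$$
\sum_{i=1}^r|\Phi(a)_i-\Phi(b)_i|\le\sum_{i=1}^r|a_i-b_i|.
$$
\end{lemma}
\begin{proof}
By (A1), $|\Phi(a)-\Phi(b)|\le\Phi(a\vee b)-\Phi(a\wedge b)$ componentwise. Summing over $i$ and using \eqref{conserve} gives the result.
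\end{proof}

\begin{lemma}\label{lem:speed}
There is an integer $v\ge1$ such that, for each $x\in\Z$ and each integer $\tau\ge1$, the following holds with probability at least $1-2e^{-\tau}$. Whenever $h_0,h_0'\in\mH$ agree on $[x-v\tau,x+v\tau]$, we have $h_t(x)=h'_t(x)$ for all $t\le\tau$.
\end{lemma}
\begin{proof}
Put $x^\pm_0=x\pm v\tau$. At an update $\Phi_z$, increase $x^-$ by $r$ if $z<x^-<z+r$, and decrease $x^+$ by $r$ if $z<x^+<z+r$. An update changes the heights only in $(z,z+r)$, and the new values depend only on the heights in $[z,z+r]$. Hence $h_t=h'_t$ on $[x^-_t,x^+_t]$. Each endpoint moves at rate at most $r\lambda$, so the probability that it passes $x$ by time $\tau$ is at most $\exp(2r\lambda\tau-v\tau/r)$. It suffices to take $v\ge r(1+2r\lambda)$.
\end{proof}

Lemma~\ref{lem:contraction} says that the total variation of $h_t-h_t'$ does not increase. We next show that the total variation of a small exponential of $h_t-h_t'$ is also controlled, in the mean and for all times.

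\begin{lemma}\label{lem:weighted}
There is $\theta\in(0,1]$ with the following property. Let $h_0,h_0'\in\mH$ correspond to configurations $\eta_0,\eta_0'$ that differ at finitely many sites, and set
$$
D_t=h_t-h_t',\qquad V_t=\sum_{x\in\Z}\big|e^{\theta D_t(x)}-e^{\theta D_t(x-1)}\big|.
$$
Then $\E V_t\le2V_0$ for all $t\ge0$.
\end{lemma}
\begin{proof}
Let $0<\theta\le1/(Kr)$. The constants in this proof do not depend on $\theta$. By Lemma~\ref{lem:contraction},
$$
\sum_x|\eta_t(x)-\eta'_t(x)|\le n:=\sum_x|\eta_0(x)-\eta'_0(x)|.
$$
An update whose window contains no discrepancy leaves $D$ unchanged. Hence $D_t$ jumps at rate at most $nr\lambda$, its value $D(-\infty)$ far to the left is independent of time, and $|D_t-D(-\infty)|\le n$. In particular $V^*:=\sup_t\E V_t$ is finite.

We first consider the effect of a single update. For $z\in W\Z$ put
$$
n_z=\sum_{x=z+1}^{z+r}|\eta(x)-\eta'(x)|,\qquad V^z=\sum_{x=z+1}^{z+r}\big|e^{\theta D(x)}-e^{\theta D(x-1)}\big|,
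$$
and let $\chi_z$ be the indicator that $\eta,\eta'$ are not ordered on $\{z+1,\dots,z+r\}$. Since $n_z\le Kr$ and $|D(x)-D(z)|\le Kr$ for $z\le x\le z+r$, the mean value theorem yields
\begin{equation}\label{local_V}
\big|V^z-\theta e^{\theta D(z)}n_z\big|\le C_1\theta^2e^{\theta D(z)},\qquad V^z\ge e^{-1}\theta e^{\theta D(z)}n_z,
\end{equation}
with $C_1=2(Kr)^2$. The update $\Phi_z$ fixes $D(z)$ and $D(z+r)$, and changes only the part $V^z$ of $V$.

If $\chi_z=0$, then by (A1) the function $D$ is monotone on $[z,z+r]$ both before and after the update. Thus $V^z=|e^{\theta D(z+r)}-e^{\theta D(z)}|$ does not change. If $\chi_z=1$, then \eqref{local_V} and Lemma~\ref{lem:contraction} show that $V$ increases by at most $2C_1\theta^2e^{\theta D(z)}$. If in addition the update decreases $n_z$, we call it \emph{cancelling}, and this bound improves by $\theta e^{\theta D(z)}$. Define
$$
A(t)=\E\sum_{\substack{\text{cancelling updates}\\ \Phi_z\text{ at times }s\le t}}e^{\theta D_s(z)},\qquad
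B(t)=\E\int_0^t\sum_{z\in W\Z}\chi_z(s)\,e^{\theta D_s(z)}\,ds .
$$
Each window is updated at rate $\lambda$, and therefore
\begin{equation}\label{balance}
\E V_t+\theta A(t)\le V_0+2C_1\lambda\theta^2B(t).
\end{equation}

We now estimate $B$ in terms of $A$. Suppose that $\chi_z(s)=1$, and choose a sequence of updates as in (A2), translated by $z$. Consider the event that, during $(s,s+1]$, the updates whose windows meet $[z-\ell,z+\ell]$ are exactly those of this sequence, in the prescribed order. Its conditional probability given $\mF_s$ is at least some $c_1>0$. On this event one of the updates is cancelling, say $\Phi_{z'}$ at time $s'$, and $|z'-z|\le\ell+1$. Moreover $D(z-\ell-1)$ does not change during $(s,s+1]$, so that $D_{s'}(z')\ge D_s(z)-2K(2\ell+1)$. Consequently
$$
c_1e^{-2K(2\ell+1)}\,\E\big[\chi_z(s)e^{\theta D_s(z)}\big]\le
\E\sum_{\substack{\text{cancelling }\Phi_{z'}\text{ at }s'\in(s,s+1]\\ |z'-z|\le\ell+1}}e^{\theta D_{s'}(z')}.
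$$
We sum over $z$ and integrate over $s\in[0,t]$. Each cancelling update is then counted with weight at most $2\ell+3$, and we obtain
\begin{equation}\label{B_by_A}
B(t)\le C_2A(t+1)\qquad\text{for }t\ge0 .
\end{equation}

To treat the last unit of time, notice that $\chi_z=1$ implies $n_z\ge2$, and that each site lies in at most $r$ windows. The second inequality in \eqref{local_V} thus gives $\theta\sum_z\chi_ze^{\theta D(z)}\le2rV$. Together with \eqref{B_by_A}, this implies
$$
B(t)\le B\big((t-1)^+\big)+\frac{2r}\theta V^*\le C_2A(t)+\frac{2r}{\theta}V^* .
$$
Choose $\theta$ so small that $2C_1C_2\lambda\theta\le1$ and $4C_1r\lambda\theta\le1/2$. Then \eqref{balance} yields $\E V_t\le V_0+V^*/2$ for all $t$, and hence $V^*\le2V_0$.
\end{proof}

\begin{theorem}\label{thm:comparison}
For all $h,h'\in\mH$, $x\in\Z$, integers $\tau\ge2$ and $t\in[0,\tau]$,
\begin{equation}\label{comparison}
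S_th(x)-S_th'(x)\le\max_{|y-x|\le v\tau}\big(h(y)-h'(y)\big)+C\log\tau .
\end{equation}
\end{theorem}
\begin{proof}
Denote the maximum in \eqref{comparison} by $\alpha$. Let $g,g'\in\mH$ agree with $h,h'$ on $[x-v\tau,x+v\tau]$ and be extended by their endpoint values on either side. We apply Lemma~\ref{lem:weighted} to $g$ and $g'$. Here $D_0\le\alpha$ on $\Z$ and $V_0\le2v\tau e^{\theta\alpha}$. Since $e^{\theta D_t(x)}\le e^{\theta D(-\infty)}+V_t$, Jensen's inequality gives
$$
S_tg(x)-S_tg'(x)\le\frac1\theta\log\E\,e^{\theta D_t(x)}\le\alpha+\frac1\theta\log(1+4v\tau).
$$
By Lemma~\ref{lem:speed}, $h_t(x)=g_t(x)$ outside an event of probability at most $2e^{-\tau}$. By \eqref{increments}, we always have $|h_t(x)-g_t(x)|\le2KrN_x(0,\tau)$. The Cauchy--Schwarz inequality then implies $|S_th(x)-S_tg(x)|\le C\tau e^{-\tau/2}\le C$. The same bound holds for $h'$ and $g'$, and \eqref{comparison} follows.
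\end{proof}

The height $h_\tau(x)$ may depend on a number of updates of order $\tau^2$. Theorem~\ref{thm:comparison} shows that all updates in a unit time interval together have only a logarithmic influence on its conditional mean. This gives the following concentration estimate.

\begin{proposition}\label{prop:concentration}
Let $h_0=h\in\mH$, and let $t,\tau$ be integers with $0\le t\le\tau$ and $\tau\ge2$. For $x\in\Z$, $0\le s\le\sqrt\tau$ and any finite non-empty set $I\subset\Z$,
\begin{align}
\PP\Big(|h_t(x)-S_th(x)|\ge Cs\sqrt\tau\log\tau\Big)&\le2e^{-s^2},\label{tail}\\
\E\max_{y\in I}|h_t(y)-S_th(y)|&\le C\sqrt{\tau\log\tau}\,\log(\tau|I|).\label{maximal}
\end{align}
\end{proposition}
\begin{proof}
By the Markov property, $M_j=S_{t-j}h_j(x)$, for $j=0,\dots,t$, is a martingale with $M_0=S_th(x)$ and $M_t=h_t(x)$. Its increments can be written as
$$
M_{j+1}-M_j=Y_j-\E[Y_j\,|\,\mF_j],\qquad Y_j=S_{t-j-1}h_{j+1}(x)-S_{t-j-1}h_j(x).
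$$
Let $Z_j=\max_{|y-x|\le v\tau}N_y(j,j+1)$. This variable is independent of $\mF_j$, and \eqref{increments} gives $\E e^{Z_j}\le C\tau$ and $\E Z_j\le C\log\tau$. Theorem~\ref{thm:comparison}, applied to $h_j$ and $h_{j+1}$ in both orders, yields $|Y_j|\le KrZ_j+C\log\tau$. The same bound, with a larger $C$, then holds for $|M_{j+1}-M_j|$. Taking $\beta=C_3\log\tau$ with $C_3$ large, we obtain from Jensen's inequality
$$
\E\big[e^{|M_{j+1}-M_j|/\beta}\,\big|\,\mF_j\big]\le e^{C/C_3}(C\tau)^{Kr/\beta}\le2 .
$$
For $|\mu|\le1$ and $\xi\in\R$ we have $e^{\mu\xi}\le1+\mu\xi+\mu^2(e^{|\xi|}-1)$. Conditioning successively on $\mF_{t-1},\dots,\mF_0$ therefore gives
\begin{equation}\label{mgf}
\E\exp\Big(\frac\mu\beta\big(h_t(x)-S_th(x)\big)\Big)\le(1+\mu^2)^t\le e^{\tau\mu^2}\qquad\text{for }|\mu|\le1 .
\end{equation}
Markov's inequality with $\mu=\pm s/\sqrt\tau$ shows that a deviation of size $2\beta s\sqrt\tau$ has probability at most $2e^{-s^2}$, which is \eqref{tail}. By \eqref{mgf} and Jensen's inequality, the left-hand side of \eqref{maximal} is at most $\beta\mu^{-1}(\log(2|I|)+\tau\mu^2)$ for $0<\mu\le1$. The choice $\mu=(\log\tau/\tau)^{1/2}$ gives \eqref{maximal}.
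\end{proof}

\section{Derivation of macroscopic equation and error estimate}\label{sec:macro}
We first determine the flux from the evolution of affine height functions. Throughout this section
$$
\sigma(\tau)=\tau^{1/2}(\log\tau)^{3/2}.
$$

\begin{lemma}\label{lem:flux}
There is a function $G:[0,K]\to\R$, with $G(0)=0$ and Lipschitz constant at most $v$, such that for all $\tau\in\{2,4,8,\dots\}$, $p\in[0,K]$, $h\in\mH$ and $x\in\Z$,
\begin{equation}\label{consistency}
\begin{aligned}
S_\tau h(x)+\tau G(p)&\le\max_{|y-x|\le v\tau}\big(h(y)-p(y-x)\big)+C\sigma(\tau),\\
S_\tau h(x)+\tau G(p)&\ge\min_{|y-x|\le v\tau}\big(h(y)-p(y-x)\big)-C\sigma(\tau).
\end{aligned}
\end{equation}
\end{lemma}
\begin{proof}
The function $w^p(y)=\lfloor py\rfloor$ belongs to $\mH$. Put $e_\tau(p)=S_\tau w^p(0)$. For $z\in W\Z$, periodicity of the dynamics gives $S_\tau w^p(z)=S_\tau[w^p(z+\cdot)](0)$. Since $|w^p(z+y)-w^p(y)-pz|\le1$ for all $y$, Theorem~\ref{thm:comparison} implies
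\begin{equation}\label{affine_mean}
|S_\tau w^p(x)-px-e_\tau(p)|\le C\log\tau
\end{equation}
for $x\in W\Z$. Height functions have increments in $[0,K]$, so \eqref{affine_mean} extends to all $x\in\Z$. Comparing $h$ with $w^p$ by Theorem~\ref{thm:comparison}, and using \eqref{affine_mean}, we obtain
\begin{equation}\label{pre_consistency}
\begin{aligned}
S_\tau h(x)-e_\tau(p)&\le\max_{|y-x|\le v\tau}\big(h(y)-p(y-x)\big)+C\log\tau,\\
S_\tau h(x)-e_\tau(p)&\ge\min_{|y-x|\le v\tau}\big(h(y)-p(y-x)\big)-C\log\tau .
\end{aligned}
\end{equation}

Let $w^p_\tau$ be the height function at time $\tau$ of the process started from $w^p$. The Markov property gives $e_{2\tau}(p)=\E[S_\tau w^p_\tau(0)]$. We use \eqref{pre_consistency} with $h=w^p_\tau$ and $x=0$, and then \eqref{affine_mean} and \eqref{maximal}, to find
$$
|e_{2\tau}(p)-2e_\tau(p)|\le\E\max_{|y|\le v\tau}\big|w^p_\tau(y)-py-e_\tau(p)\big|+C\log\tau\le C\sigma(\tau).
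$$
Hence the limit $G(p)=-\lim_{k\to\infty}2^{-k}e_{2^k}(p)$ exists, and
\begin{equation}\label{flux_rate}
|e_\tau(p)+\tau G(p)|\le C\sum_{k\ge0}2^{-k}\sigma(2^k\tau)\le C\sigma(\tau).
\end{equation}
Combining \eqref{pre_consistency} and \eqref{flux_rate} gives \eqref{consistency}. Theorem~\ref{thm:comparison} also yields $|e_\tau(p)-e_\tau(p')|\le v\tau|p-p'|+C\log\tau$, so $G$ is Lipschitz with constant $v$. Finally, $G(0)=0$ because no update changes the empty configuration.
\end{proof}

\begin{remark}
The function $G$ coincides with the equilibrium current wherever the latter is defined. Let $\nu$ be a stationary measure of density $\rho$ that is invariant and ergodic under the shift by $W$. Take $\eta_0$ with law $\nu$, and $h_0(0)=0$. The ergodic theorem gives $\E\max_{|y|\le v\tau}|h_0(y)-\rho y|=o(\tau)$. The stationary current equals $-\E h_\tau(0)/\tau$ for every $\tau$, so by \eqref{consistency} it equals $G(\rho)$.
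\end{remark}

We extend $G$ to $\R$ by its endpoint values and consider the macroscopic problem
\begin{equation}\label{hj}
\partial_tU+G(\partial_xU)=0\quad\text{in }\R\times(0,\infty),\qquad U(\cdot,0)=U_0\quad\text{in }\R,
\end{equation}
where $U_0$ is Lipschitz continuous with $0\le U_0'\le K$.

\begin{definition}
A viscosity solution of \eqref{hj} is a Lipschitz function $U$ on $\R\times[0,\infty)$, with $U(\cdot,0)=U_0$, which has the following property. If $\phi$ is smooth and $U-\phi$ has a local minimum (maximum) at a point with $t>0$, then $\partial_t\phi+G(\partial_x\phi)\ge0$ (respectively $\le0$) at that point.
\end{definition}

We use the following classical results. Problem \eqref{hj} has a unique viscosity solution, and it satisfies $0\le\partial_xU\le K$ and $|\partial_tU|\le vK$. Two solutions $U,\widetilde U$ satisfy
\begin{equation}\label{cone}
|U(x,t)-\widetilde U(x,t)|\le\max_{|y-x|\le vt}|U_0(y)-\widetilde U_0(y)|,
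\end{equation}
see \cite{CL83,Ish}. Moreover, $u=\partial_xU$ is the entropy solution of \eqref{scl} with initial condition $U_0'$, and its total variation does not increase in time, see \cite{KR,Kru}.

The solution $U$ need not be differentiable, so we double the space and time variables before applying \eqref{consistency}. Let $\Lambda=(1+v)K$, which is a Lipschitz constant for $U$. For $L>0$ define
$$
\begin{aligned}
U^-(x,t)&=\min_{y\in\R,\,s\ge0}\Big[U(y,s)+\frac{(x-y)^2+(t-s)^2}{2L}\Big],\\
U^+(x,t)&=\max_{y\in\R,\,s\ge0}\Big[U(y,s)-\frac{(x-y)^2+(t-s)^2}{2L}\Big].
\end{aligned}
$$

\begin{lemma}\label{lem:doubling}
We have $U^-\le U\le U^+$ and $|U^\pm-U|\le\Lambda^2L/2$. If $x\in\R$, $t>2\Lambda L$ and $0<\tau\le t$, then there are $p^\pm\in[0,K]$ such that, for all $|x'-x|\le v\tau$,
\begin{equation}\label{doubled}
\begin{aligned}
U^-(x',t-\tau)-p^-(x'-x)&\le U^-(x,t)+\tau G(p^-)+C\tau^2/L,\\
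U^+(x',t-\tau)-p^+(x'-x)&\ge U^+(x,t)+\tau G(p^+)-C\tau^2/L .
\end{aligned}
\end{equation}
\end{lemma}
\begin{proof}
Let $(y,s)$ attain the minimum in $U^-(x,t)$, and let $\varrho$ be its distance from $(x,t)$. Then
$$
U(x,t)-\Lambda\varrho+\frac{\varrho^2}{2L}\le U^-(x,t)\le U(x,t).
$$
This gives the stated bounds on $U^-$, and also $\varrho\le2\Lambda L$. If $t>2\Lambda L$, it follows that $s>0$. At $(y,s)$ the function $U$ is touched from below by a paraboloid with gradient
$$
p^-=\frac{x-y}L,\qquad q=\frac{t-s}L .
$$
Hence $p^-\in[0,K]$ and $q+G(p^-)\ge0$. Using $(y,s)$ as a competitor in the definition of $U^-(x',t-\tau)$, we obtain
$$
U^-(x',t-\tau)\le U^-(x,t)+p^-(x'-x)-q\tau+\frac{(x'-x)^2+\tau^2}{2L},
$$
which implies the first inequality in \eqref{doubled}. For $U^+$ we take a maximiser $(y,s)$ and put $p^+=(y-x)/L$ and $q=(s-t)/L$. Then $q+G(p^+)\le0$, and the same calculation applies with the inequalities and the sign of the quadratic term reversed.
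\end{proof}

\begin{theorem}\label{thm:main}
Under Assumption~\ref{assumption} there is a constant $C$ such that the following holds for every $h_0\in\mH$ and $T\ge3$. Let $U$ be the viscosity solution of \eqref{hj} whose initial condition is the piecewise linear interpolation of $h_0$. Then
\begin{equation}\label{main_mean}
|\E h_t(x)-U(x,t)|\le C(T\log T)^{3/4}\qquad\text{for all }x\in\Z,\ t\in[0,T],
\end{equation}
and
\begin{equation}\label{main_prob}
\PP\Big(\sup_{0\le t\le T}\ \max_{x\in\Z,\,|x|\le T}|h_t(x)-U(x,t)|>C(T\log T)^{3/4}\Big)\le Ce^{-T^{1/3}} .
\end{equation}
\end{theorem}
\begin{proof}
Let $\tau$ be the power of two with
$$
T^{1/2}(\log T)^{3/2}\le\tau<2T^{1/2}(\log T)^{3/2},
$$
and let $L=(T\tau)^{1/2}$. Notice that $2\le\tau\le CT$. Fix $x_*\in\Z$ and $t\in[0,T]$. If $t<2\Lambda L$, set $J=0$. Otherwise let $J$ be the largest integer with $t-J\tau\ge2\Lambda L$. For $j=0,\dots,J$ define
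$$
t_j=t-(J-j)\tau,\qquad I_j=\{x\in\Z:|x-x_*|\le v(J-j)\tau\},
$$
so that $t_0<2\Lambda L+\tau$, and $t_j>2\Lambda L$ for $j\ge1$. We estimate the quantities
$$
d_j=\max_{x\in I_j}\big(h_{t_j}(x)-U^-(x,t_j)\big).
$$

For $j=0$, estimate \eqref{increments} and Jensen's inequality give
$$
\E\max_{x\in I_0}N_x(0,t_0)\le\log|I_0|+2r\lambda t_0 .
$$
Since $|U^-(x,t_0)-h_0(x)|\le\Lambda^2L/2+vKt_0$, we deduce
\begin{equation}\label{start}
\E d_0\le C(L+\tau+\log T).
\end{equation}

Now let $0\le j<J$ and $x\in I_{j+1}$. Let $p=p^-$ be given by Lemma~\ref{lem:doubling} at the point $(x,t_{j+1})$. Every integer $y$ with $|y-x|\le v\tau$ belongs to $I_j$, and therefore
$$
\begin{aligned}
h_{t_j}(y)-p(y-x)&\le d_j+U^-(y,t_j)-p(y-x)\\
&\le d_j+U^-(x,t_{j+1})+\tau G(p)+C\tau^2/L .
\end{aligned}
$$
When this is inserted into the first inequality in \eqref{consistency}, the terms $\tau G(p)$ cancel, and
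$$
S_\tau h_{t_j}(x)-U^-(x,t_{j+1})\le d_j+C\tau^2/L+C\sigma(\tau).
$$
Thus, for every realisation of the clocks,
$$
d_{j+1}\le d_j+C\tau^2/L+C\sigma(\tau)+\max_{x\in I_{j+1}}\big|h_{t_{j+1}}(x)-S_\tau h_{t_j}(x)\big| .
$$
By the Markov property at time $t_j$ and \eqref{maximal}, the expectation of the last term is at most $C\tau^{1/2}(\log T)^{3/2}$. We sum over the $J\le T/\tau$ steps and use \eqref{start} and $U^-\le U$ to obtain
$$
\begin{aligned}
\E h_t(x_*)-U(x_*,t)\le\E d_J&\le C\Big(L+\tau+\log T+\frac{T\tau}L+\frac{T(\log T)^{3/2}}{\tau^{1/2}}\Big)\\
&\le C(T\log T)^{3/4}.
\end{aligned}
$$
For the opposite bound we take $d_j=\max_{x\in I_j}(U^+(x,t_j)-h_{t_j}(x))$. The second inequalities in \eqref{consistency} and \eqref{doubled} lead to the same recursion, and \eqref{main_mean} follows.

To prove \eqref{main_prob}, we apply \eqref{tail} with $\lceil T\rceil$ in place of $\tau$ and $s=T^{1/5}$. For each integer $j\le T$ and each $x$, the probability that $|h_j(x)-\E h_j(x)|\ge CT^{7/10}\log T$ is at most $2e^{-T^{2/5}}$. By \eqref{increments}, we also have $\PP(N_x(j,j+1)\ge T^{1/2})\le Ce^{-T^{1/2}}$. There are at most $CT^2$ pairs $(j,x)$ with $|x|\le T$, so the union of these events has probability at most $Ce^{-T^{1/3}}$. On its complement, \eqref{main_mean}, \eqref{increments} and the Lipschitz continuity of $U$ give the required bound at all times $t\le T$.
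\end{proof}

We finally state the result for the particle density in macroscopic variables. For $\ve>0$ put
$$
\eta^\ve(x,t)=\eta_{t/\ve}\big(\lceil x/\ve\rceil\big),\qquad
\|f\|_R=\sup_{-R\le a\le b\le R}\Big|\int_a^bf(x)\,dx\Big| .
$$

\begin{corollary}\label{cor:density}
Let $u$ be the entropy solution of \eqref{scl} with measurable initial condition $u_0:\R\to[0,K]$. For $R\ge1$, $0<\ve\le1/2$ and any initial configuration, with probability at least $1-C\exp(-\ve^{-1/3})$,
\begin{equation}\label{density_rate}
\sup_{0\le t\le R}\|\eta^\ve(\cdot,t)-u(\cdot,t)\|_R\le
\Delta_\ve:=2\|\eta^\ve(\cdot,0)-u_0\|_{(1+v)R}+C_R\,\ve^{1/4}|\log\ve|^{3/4}.
\end{equation}
If $u_0$ has bounded variation, then on the same event, for all $0<\delta\le1$ and $t\le R$,
\begin{equation}\label{strong_rate}
\int_{-R}^{R-\delta}\Big|\frac1\delta\int_x^{x+\delta}\eta^\ve(y,t)\,dy-u(x,t)\Big|\,dx\le\frac{2R\Delta_\ve}\delta+\delta\,{\rm TV}(u_0).
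\end{equation}
\end{corollary}
\begin{proof}
Normalise $h_0(0)=0$, and let $U$ be as in Theorem~\ref{thm:main}. Then $U^\ve(x,t)=\ve U(x/\ve,t/\ve)$ solves \eqref{hj} with initial condition $\int_0^x\eta^\ve(y,0)\,dy$. Let $\widetilde U$ be the solution with initial condition $\int_0^xu_0(y)\,dy$, so that $\partial_x\widetilde U=u$. By \eqref{cone},
$$
|U^\ve-\widetilde U|\le\|\eta^\ve(\cdot,0)-u_0\|_{(1+v)R}\qquad\text{on }[-R,R]\times[0,R].
$$
With $h_t$ interpolated linearly, $\eta^\ve$ is the derivative in $x$ of $\ve h_{t/\ve}(x/\ve)$. Estimate \eqref{main_prob} with $T=R/\ve+2$ now gives \eqref{density_rate}. Inequality \eqref{strong_rate} follows, since averaging $u(\cdot,t)$ over intervals of length $\delta$ changes it by at most $\delta\,{\rm TV}(u_0)$ in $L^1(\R)$.
\end{proof}

\begin{remark}
Random initial configurations independent of the clocks are covered by conditioning. If the initial occupation numbers are independent, with means equal to the cell averages of $u_0$, then the first term in $\Delta_\ve$ has expectation $O(\ve^{1/2})$ by Doob's inequality. Along $\ve=1/N$, the Borel--Cantelli lemma and \eqref{density_rate} give the almost sure hydrodynamic limit together with a rate.
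\end{remark}

\begin{remark}
No estimate valid for the whole class can have an exponent smaller than $1/2$ in place of $3/4$ in \eqref{main_mean}. For the symmetric simple exclusion process, $S_th$ solves the discrete heat equation, so $G=0$. For $h_0(x)=\max\{x,0\}$ we then have $U(0,t)=0$, whereas $\E h_t(0)$ is of order $t^{1/2}$. We do not know whether the exponent $3/4$ is optimal.
\end{remark}

\section{Conclusion}
We have obtained an algebraic error estimate for the Euler hydrodynamic limit of one-dimensional attractive particle systems with finite range and periodic rates. The estimate is uniform in the initial configuration. It depends on the microscopic model only through conservation of mass, monotonicity and the local cancellation property (A2). In particular, it does not matter whether an ergodic equilibrium exists at every density. By \eqref{flux_rate} and Proposition~\ref{prop:concentration}, the flux at any density can be estimated from a single run of length $\tau=2^k$, with mean error at most $C\tau^{-1/2}(\log\tau)^{3/2}$. The proof uses height functions and the independence of the clocks in time. Convergence rates in higher dimensions and in static random environments are therefore not covered, and the optimal exponent remains to be determined.

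\section*{Appendix: Admissible jump rates}
Consider the misanthrope process in which a particle jumps from $x$ to $y\ne x$ at rate $c_{xy}(\eta(x),\eta(y))$. Assume that
\begin{itemize}
\item[(i)] $c_{x+W,y+W}=c_{xy}$, and $c_{xy}=0$ for $|x-y|>r_0$;
\item[(ii)] $c_{xy}(i,j)$ is non-decreasing in $i$, non-increasing in $j$, and vanishes if $i=0$ or $j=K$;
\item[(iii)] for any two sites there is a directed path from one of them to the other along edges $(x,y)$ with $c_{xy}(1,K-1)>0$.
\end{itemize}
For $c_{xy}(i,j)=p(y-x)b(i,j)$ with $b(1,K-1)>0$, condition (iii) is the irreducibility assumption of \cite{BGRS06}. The $K$-exclusion process corresponds to $b(i,j)=1$ for all $i\ge1$ and $j\le K-1$. Systems on $W$ lanes are included by identifying $(x,i)\in\Z\times\{1,\dots,W\}$ with $Wx+i$.

To write the generator in the form \eqref{generator}, take $r=W+2r_0$. For each pair $(x,y)$ with $r_0<x\le r_0+W$ and $c_{xy}\not\equiv0$, let $0=\gamma_0<\gamma_1<\dots<\gamma_n$ be the values of $c_{xy}$. For $k=1,\dots,n$, assign the rate $\gamma_k-\gamma_{k-1}$ to the map that moves one particle from $x$ to $y$ if $c_{xy}(a_x,a_y)\ge\gamma_k$, and does nothing otherwise. These maps reproduce the jump rates and satisfy \eqref{conserve}.

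To verify (A1), let $a\le a'$. If a particle moves in $a$ but not in $a'$, then (ii) forces $a_y<a'_y$. If a particle moves in $a'$ but not in $a$, then (ii) forces $a_x<a'_x$. In both cases the order is preserved, and it is clearly preserved when both or neither move.

To verify (A2), let $\eta-\eta'$ have opposite signs at two sites of $\{1,\dots,r\}$. Join them by a simple directed path as in (iii). On each edge of the path, the map with threshold $\gamma_1$ moves a particle whenever the departure site is non-empty and the arrival site is not full. We apply these maps cyclically along the path. Particles only advance, so after a bounded number of updates no move is possible in either configuration. The particles on the path are then packed at its end, and hence the two configurations are ordered on the path. The sum of $|\eta-\eta'|$ over the path has become $|\sum(\eta-\eta')|$, which is strictly smaller than its initial value, while all other sites are unchanged. There are finitely many pairs of sites in $\{1,\dots,r\}$, so $m$ and $\ell$ can be chosen uniformly.

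\end{document}
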